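\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Product sides of Rogers-Ramanujan type identities]{Finiteness theorems for the product sides of Rogers-Ramanujan type identities}
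\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which infinite products can occur in a Rogers-Ramanujan type identity. Suppose that a multiple $q$-series, with arbitrary signs and an arbitrary quadratic form, generates partitions with congruence conditions. We show that the number of $q$-Pochhammer symbols needed on the product side is bounded in terms of the number of symbols in the summand, and we bound the period of the asymmetric part of the product. For Nahm sums of every rank, a symmetric set of excluded parts must come from the triple product or the quintuple product, apart from the dilates of finitely many sets. The same list contains every periodic analogue of Euler's pentagonal number theorem. The main tool is a finiteness theorem of Mersmann's type for all products with periodic exponents.
\end{abstract}

\maketitle

\section{Introduction}

For $|q|<1$ and $n\in\N\cup\{\infty\}$, where $\N=\{0,1,2,\ldots\}$, write $(x;q)_n=\prod_{0\le i<n}(1-xq^i)$ and $(x_1,\ldots,x_k;q)_n=\prod_j(x_j;q)_n$. The Rogers-Ramanujan identities
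\[
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\]
equate partitions obeying gap conditions with partitions obeying congruence conditions. Hundreds of identities of this kind are known; see \cite{And76,Sil18}. Fu and Li \cite{FL24} showed that the double sums
\begin{equation}\label{eq:FL}
\sum_{i,j\ge0}\frac{x^iy^{ai+kj}q^{\binom{a+1}2i^2+akij+\binom{kj+1}2}}{(q^a;q^a)_i(q^k;q^k)_j}\qquad(k>a\ge1)
\end{equation}
count strict partitions according to the lengths of their sequences, and they explained several evaluations of these sums by Franklin-type involutions. One specialization is the Andrews-Uncu identity \cite{AU23}
\begin{equation}\label{eq:AU}
\sum_{i,j\ge0}\frac{(-1)^jq^{i^2+3ij+3j(3j+1)/2}}{(q;q)_i(q^3;q^3)_j}=\frac1{(q;q^3)_\infty}.
\end{equation}

The sum sides of such identities vary greatly, but their product sides do not. The products are short, and the same triple and quintuple products keep recurring. Products like \eqref{eq:AU}, whose residues are not closed under negation, are rare and have small moduli. Zagier \cite{Zag07} classified the modular Nahm sums of rank one, and classifications in rank two have appeared recently \cite{HB26,Sym26}. Our aim is to show that the observed regularity of the product sides is forced, in every rank.

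\begin{Def}
A set $T$ of positive integers is \emph{periodic} if it is a union of residue classes, and \emph{symmetric} if these classes are moreover closed under negation. It is of \emph{triple type} if
\[
T=\{n: n\equiv0,\pm r \ (\mathrm{mod}\ M)\},
\]
and of \emph{quintuple type} if
\[
T=\{n: n\equiv0,\pm r \ (\mathrm{mod}\ M)\}\cup\{n:n\equiv M\pm2r\ (\mathrm{mod}\ 2M)\},
\]
where in each case the listed classes are disjoint. The \emph{dilates} of $T$ are the sets $\{gn:n\in T\}$ with $g\ge1$.
\end{Def}

For these two types, $\prod_{n\in T}(1-q^n)$ is a theta series. Thus the partitions into distinct parts from $T$, signed by their length, cancel almost completely, as they do under Franklin's involution. Our first result is a converse.

\begin{theorem}\label{thm:franklin}
There is a finite collection $\mathcal X$ of sets with the following property. Let $T$ be periodic, and suppose that the $n$-th coefficient of $\prod_{k\in T}(1-q^k)$ is bounded, or merely at most $e^{o(\sqrt n)}$ in absolute value. Then $T$ is of triple type, of quintuple type, or a dilate of a member of $\mathcal X$.
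\end{theorem}

The same list governs Nahm sums, uniformly in the rank.

\begin{theorem}\label{thm:nahm}
Let $r\ge1$, and let $Q$ be an integer-valued quadratic polynomial on $\N^r$ whose quadratic part is positive on $\R_{\ge0}^r\setminus\{0\}$. Suppose that
\[
\sum_{\n\in\N^r}\frac{q^{Q(\n)}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}=\prod_{n\ge1,\ n\notin T}\frac1{1-q^n}
\]
with $T$ symmetric. Then $T$ is of triple type, of quintuple type, or a dilate of a member of $\mathcal X$.
\end{theorem}

Triple type occurs in the Andrews-Gordon identities \cite[Ch.~7]{And76}. Quintuple type, with $(M,r)=(8,1)$, occurs in the $E_8$ identity of \cite{WP94}. Example~\ref{ex:sporadic} shows that Theorem~\ref{thm:franklin} does have a nonempty exceptional set.

Next we allow signs, different bases and asymmetric products.

\begin{Def}
A \emph{sum side with steps $d_1,\ldots,d_s$} is a series
\[
F(q)=\sum_{\n\in\N^r}\varepsilon(\n)\,q^{Q(\n)}\prod_{i=1}^s\bigl(\pm q^{u_i(\n)};q^{d_i}\bigr)_{\ell_i(\n)}^{\pm1}.
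\]
Here $\varepsilon$ is bounded, the $d_i$ and $u_i(\n)$ are positive integers, and $\ell_i(\n)\in\N\cup\{\infty\}$. The function $Q$ is integer-valued, with $Q(\n)\ge c_1|\n|-c_2$ for some constants $c_1,c_2>0$.
\end{Def}

\begin{theorem}\label{thm:main}
Suppose that a sum side with steps $d_1,\ldots,d_s$ equals $\prod_{n\ge1}(1-q^n)^{-a_n}$, where the integers $a_n$ agree for large $n$ with a periodic function $a:\Z\to\Z$. Put $w=s+1+\max(0,-a(0))$.
\begin{enumerate}
\item Up to a rational function, the product consists of at most $\exp(O(w^6))$ factors $(q^u;q^M)_\infty^{\pm1}$, in which $O(w\log^2(w+1))$ different moduli $M$ occur. The implied constants are absolute.
\item The function $a(n)-a(-n)$ has period $M_0\lcm(d_1,\ldots,d_s)$, where $M_0$ depends only on $s$.
\end{enumerate}
\end{theorem}

If the product counts partitions with congruence conditions, possibly with colors, then $a(0)\ge0$ and $w=s+1$. The bound in (1) then depends on nothing but $s$. For example, a single absolute constant bounds the number of factors in every identity of this kind obtained from \eqref{eq:FL}, for all $k$ and $a$. Part (2) restricts the asymmetry seen in \eqref{eq:AU} and in the two asymmetric Kanade-Russell identities modulo $9$, now proved by Xia \cite{Xia26}.

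Behind these results lies a finiteness theorem for products alone.

\begin{Def}
A \emph{template} is a finitely supported function $B:\Gamma\to\C$ on a group $\Gamma=\Z^d\oplus\Z/N\Z$, with support generating $\Gamma$, such that
\[
\Psi_B(\chi):=\sum_{\gamma\in\Gamma}B(\gamma)\Li_2(\chi(\gamma))
\]
is real and nonnegative for every unitary character $\chi$ of $\Gamma$. Let $\phi:\Gamma\to\Z/M\Z$ be a homomorphism that is injective on the union of the support and the torsion subgroup. The periodic function $b(n)=\sum_{\phi(\gamma)=n\bmod M}B(\gamma)$ is called a \emph{specialization} of $B$.
\end{Def}

For instance, the indicator function of $\{-1,0,1\}\subset\Z$ is a template, and its specializations give the sets of triple type.

\begin{theorem}\label{thm:mersmann}
For each $w\ge1$ there is a finite list of integer-valued templates with the following property. Let $b:\Z\to\Z$ be periodic with $b(0)\le w$, and suppose that the $n$-th coefficient of $\prod_{k\ge1}(1-q^k)^{b(k)}$ is at most $e^{o(\sqrt n)}$ in absolute value. Then $b$ is a sum of at most $w$ specializations of templates in the list.
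\end{theorem}

This covers all holomorphic generalized eta quotients of weight at most $w/2$, at all levels. The closest earlier result is Mersmann's theorem \cite{Mer91}, conjectured by Zagier and reproved by Bhattacharya \cite{Bha17}: in each weight there are only finitely many primitive irreducible holomorphic eta quotients. That theorem treats the case in which $b(n)$ depends only on the greatest common divisor of $n$ and the period. Lemke Oliver \cite{LO13} found the eta quotients that are theta functions. Gritsenko, Skoruppa and Zagier \cite{GSZ} study products of theta functions as Jacobi forms, and the triple and quintuple products appear there as the basic forms of weight $1/2$ for the full modular group. The link between central charge at most one and forms of weight $1/2$ goes back to Kiritsis \cite{Kir89}.

In Section~\ref{sec:growth} we turn each hypothesis above into an inequality at roots of unity. In Section~\ref{sec:mass} we deduce that the exponents are built from boundedly many residue classes. This is the main step, and it uses Sanders' quantitative idempotent theorem. Templates arise from a compactness argument in Section~\ref{sec:templates}, and the ones we need are classified in Section~\ref{sec:half}.

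\section{Growth near roots of unity}\label{sec:growth}

Write $\e(x)=e^{2\pi ix}$. For a periodic $b:\Z\to\C$ and $\xi\in\Q/\Z$, let $\hat b(\xi)$ be the mean value of $b(n)\e(n\xi)$. Then $\hat b$ has finite support and $\sum_\xi\hat b(\xi)=b(0)$. Put
\[
L_b(\xi)=\sum_{k\ge1}\frac{\hat b(k\xi)}{k^2}.
\]
By M\"obius inversion, $\hat b(\xi)=\sum_k\mu(k)k^{-2}L_b(k\xi)$, so $L_b$ determines $b$. If $b$ has period $M$ and $M\xi$ has order $h$, then $\hat b(k\xi)=0$ unless $h\mid k$. Hence
\begin{equation}\label{eq:Li}
L_b(\xi)=\frac1{Mh^2}\sum_{n\bmod M}b(n)\Li_2(\e(nh\xi)).
\end{equation}
We write $L_b\ge0$ if all values of $L_b$ are real and nonnegative. By \eqref{eq:Li}, this holds for every specialization of a template. If $b$ is real, then replacing $b(n)$ by $b(-n)$ conjugates $L_b$.

The following estimates are of a standard kind; compare \cite{GZ21,Zag07}.

\begin{lemma}\label{lem:growth}
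Fix $\xi\in\Q/\Z$ of order $c$, and fix $|\theta|<\pi/2$. Let $q=\e(\xi)e^{-t}$ with $t=|t|e^{i\theta}\to0$.
\begin{enumerate}
\item If $a_n=a(n)$ for large $n$, with $a$ periodic, then $t\log\prod_n(1-q^n)^{-a_n}\to L_a(\xi)$.
\item Uniformly for $|x|\le|q|$ and $\ell\in\N\cup\{\infty\}$, we have
\[
|t|\,\bigl|\log|(x;q^d)_\ell|\bigr|\le2L_{1_{d\Z}}(\xi)+o(1).
\]
\item If $\theta=0$, then uniformly in $n$,
\[
-t\log|(q;q)_n|=c^{-2}\bigl(\zeta(2)-\Li_2(e^{-cnt})\bigr)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|t||q|^k/(1-|q|^k)\le1/(k\cos\theta)$. After multiplication by $|t|$, the $k$-th term of each series below is therefore $O(k^{-2})$, and we may take limits termwise.

The logarithm in (1) is $\sum_kk^{-1}A(q^k)$, where $A(q)=\sum_na_nq^n$, and $tA(q^k)\to\hat a(k\xi)/k$. For the other two parts use
\[
-\log(x;q^d)_\ell=\sum_{k\ge1}\frac{x^k(1-q^{dk\ell})}{k(1-q^{dk})}.
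\]
Here $t/(1-q^{dk})$ tends to $1/(dk)$ if $dk\xi=0$, and to $0$ otherwise. The numerators have modulus at most $2$, which gives (2). Taking $x=q$ and $d=1$ gives (3).
\end{proof}

\begin{corollary}\label{cor:ineq}
\begin{enumerate}
\item If $b:\Z\to\Z$ is periodic and $\prod_k(1-q^k)^{b(k)}$ has coefficients of size at most $e^{o(\sqrt n)}$, then $L_b\ge0$.
\item In Theorem~\ref{thm:main}, put $\sigma=\sum_i1_{d_i\Z}$. Then $\re L_a\le2L_\sigma$ and $|\im L_a|\le2L_\sigma$.
\item In Theorem~\ref{thm:nahm}, let $b$ be the periodic extension of $1_T$ to $\Z$. Then $L_b\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The product has modulus at most $e^{o(1/|t|)}$. By Lemma~\ref{lem:growth}(1), $\re(e^{-i\theta}L_b(\xi))\ge0$ for all $|\theta|<\pi/2$.

(2) Since $\sum_\n|q|^{Q(\n)}=O(|t|^{-r})$, the first two parts of the lemma give $\re(e^{-i\theta}L_a(\xi))\le2L_\sigma(\xi)$. Take $\theta=0$, and then let $\theta\to\pm\pi/2$.

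(3) Let $Q_2$ be the quadratic part of $Q$, and let $V$ be the maximum on $\R_{\ge0}^r$ of
\[
W(\x)=-Q_2(\x)+\sum_i\bigl(\zeta(2)-\Li_2(e^{-x_i})\bigr).
\]
For real $t$, the term of index $\n$ has modulus
\[
\exp\bigl(W(ct\n)/(c^2t)+O(t|\n|)+o(1/t)\bigr).
\]
The terms with $|\n|>C/t$ are negligible when $C$ is large, and there are $O(t^{-r})$ others. Put $a=1-b$. As $T$ is symmetric, $L_a$ is real, and we obtain $L_a(\xi)\le V/c^2$. Equality holds at $\xi=0$, where all terms are positive. Thus $V=\zeta(2)\hat a(0)\le\zeta(2)$, and $L_b(\xi)=\zeta(2)/c^2-L_a(\xi)\ge0$.
\end{proof}

\section{The mass of a periodic function and a proof of Theorem~\ref{thm:main}(1)}\label{sec:mass}

Let $\|\cdot\|$ be the norm of $\ell^1(\Q/\Z)$. The operators $(U_kf)(\xi)=k^{-1}f(k\xi)$ are isometries which preserve $\sum_\xi f(\xi)$, and $U_kU_l=U_{kl}$. For a prime $p$, put
\[
R_p=\Bigl(1-\frac1p\Bigr)\sum_{j\ge0}p^{-j}U_{p^j}.
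\]
These operators commute. Since $R_p^{-1}=(1-1/p)^{-1}(1-U_p/p)$, we have
\begin{equation}\label{eq:loss}
\frac{p-1}{p+1}\|f\|\le\|R_pf\|\le\|f\|.
\end{equation}

\begin{Def}
The \emph{mass} of a periodic function $b$ is
\[
\m(b)=\lim_{P\to\infty}\Bigl\|\prod_{p\le P}R_p\,\hat b\Bigr\|.
\]
The limit exists by \eqref{eq:loss}.
\end{Def}

\begin{lemma}\label{lem:mass}
Let $b$ and $b'$ be periodic.
\begin{enumerate}
\item If $|L_b|\le\re L_{b'}$ everywhere, then $\m(b)\le\re b'(0)$.
\item If $L_b\ge0$, then $\m(b)=b(0)$, and this number is positive unless $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ exceed the periods. Let $G_P\subset\Q/\Z$ consist of the elements whose order has no prime factor above $P$, and put $\Pi_P=\prod_{p\le P}(1-1/p)$. The function $f_P=\prod_{p\le P}R_p\hat b$ is supported on $G_P$, and for $\xi\in G_P$ we have
\[
\Pi_PL_b(\xi)=\sum_l l^{-2}f_P(l\xi),
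\]
where $l$ runs over the positive integers with no prime factor up to $P$. Multiplication by $l$ permutes $G_P$, and $\kappa_P:=\sum_ll^{-2}\to1$. Therefore
\[
\Pi_P\sum_{\xi\in G_P}L_b(\xi)=\kappa_P\,b(0),\qquad
\Pi_P\sum_{\xi\in G_P}|L_b(\xi)|\longrightarrow\m(b).
\]
The same holds for $b'$. This gives (1) and the equality in (2). If $L_b\ge0$ and $b(0)=0$, then the first formula shows that $L_b$ vanishes on every $G_P$, so $b=0$.
\end{proof}

We want to bound $\|\hat b\|$ in terms of $\m(b)$. Using \eqref{eq:loss} for each prime dividing the period loses a factor that is unbounded as the period varies; a factor of this kind occurs in the bound of Rouse and Webb \cite{RW15} for eta quotients. We shall see that for integer-valued $b$ the large primes together cost only a factor $2$.

We use the following theorem, which sharpens the result of Green and Sanders \cite{GS08}. It is the case of cyclic groups of the main theorem of \cite{San20}, in the more precise form given in Section~10 of that paper, with a slightly weakened bound.

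\begin{theorem}[Sanders]\label{thm:sanders}
There is an absolute constant $C$ with the following property. If $b:\Z\to\Z$ is periodic and $\Lambda=\|\hat b\|\ge1$, then $b=b_1+\cdots+b_m$ with $m\le2\Lambda$, where each $b_i$ is integer-valued, has a period $M_i$, and satisfies $\sum_{n\bmod M_i}|b_i(n)|\le\exp(C\Lambda^5)$.
\end{theorem}

\begin{lemma}\label{lem:decode}
Let $b=b_1+\cdots+b_m$, where $b_i$ has period $M_i$ and $\sum_{n\bmod M_i}|b_i(n)|\le H$, with $H\ge1$. Suppose that $\|\hat b\|\ge1$. If $z\ge40m(40+\log(mH))$ is an integer, then for every $P>z$,
\[
\Bigl\|\prod_{z<p\le P}R_p\,\hat b\Bigr\|\ge\frac12\|\hat b\|.
\]
\end{lemma}

\begin{proof}
Put $f=\hat b$, $R=\prod_{z<p\le P}R_p$ and $\delta=1/(40m)$. The operator $R$ describes a random step $\xi\to\xi'$. First choose an integer $k$, composed of primes in $(z,P]$, whose exponents $v_p(k)$ are independent and equal $j$ with probability $(1-1/p)p^{-j}$. Then choose $\xi'$ uniformly among the $k$ solutions of $k\xi'=\xi$. We have
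\[
(Rf)(\xi')=\sum_\xi f(\xi)\Pr(\xi\to\xi').
\]
We shall show that $\xi$ can usually be recovered from $\xi'$, so that little cancellation occurs.

For a positive integer $c$, let $w_i(c)$ be the sum of $1/p$ over the primes $p>z$ with $v_p(M_i)>v_p(c)$. Call an element $\xi$ of order $c$ \emph{good} if $c\mid M_i$ and $w_i(c)\le\delta$ for some $i$, and \emph{bad} otherwise.

\emph{Step 1: the bad elements are negligible.} Let $x$ be uniform modulo $M_i$, and let $c$ be the order of $x/M_i$. For the primes $p\mid M_i$, the events $v_p(M_i)>v_p(c)$ are the independent events $p\mid x$. Thus the mean of $e^{zw_i(c)}$ is at most
\[
\prod_{p>z}\Bigl(1+\frac{e^{z/p}-1}p\Bigr)\le\exp\Bigl(\sum_{p>z}\frac{2z}{p^2}\Bigr)\le e^2.
\]
So $w_i(c)>\delta$ with probability at most $e^{2-z\delta}$. Since $|f(\xi)|\le\sum_{i:M_i\xi=0}H/M_i$, it follows that
\[
\sum_{\xi\text{ bad}}|f(\xi)|\le mHe^{2-z\delta}\le e^{-38}.
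\]

\emph{Step 2: the good elements can be recovered.} For $\xi'$ of order $c'$, define
\[
J=\{j:w_j(c')\le\delta\},\qquad c^*=\gcd\bigl(c',\lcm_{j\in J}M_j\bigr),\qquad D(\xi')=\frac{c'}{c^*}\,\xi'.
\]
Fix a good $\xi$ of order $c$, and consider three events.
\begin{enumerate}
\item[(a)] We have $c'=kc$. This can fail at a prime $p$ only if $p\mid k$ and $p\nmid c$, and it then fails with conditional probability $1/p$. The total probability of failure is at most $\sum_{p>z}p^{-2}\le1/z$.
\item[(b)] We have $\sum_{p\mid k}1/p\le\delta$. By Markov's inequality, this fails with probability at most $1/(z\delta)$.
\item[(c)] For each $j$ with $w_j(c)\le2\delta$, every prime $p\mid k$ satisfies $v_p(M_j)\le v_p(c)$. This fails with probability at most $2m\delta$.
\end{enumerate}
All three hold with probability at least $1-\frac1{1600}-\frac1{40}-\frac1{20}>\frac9{10}$. Assume that they do. An index $i$ which makes $\xi$ good belongs to $J$, so $c\mid c^*$. If $j\in J$, then $w_j(c)\le w_j(kc)+\sum_{p\mid k}1/p\le2\delta$. By (c), we get $v_p(c^*)\le v_p(c)$ for $p\mid k$. For the other primes, $v_p(c^*)\le v_p(c')=v_p(c)$. Hence $c^*=c$, and $D(\xi')=k\xi'=\xi$.

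\emph{Step 3.} Choose $g$ with $|g|=1$ and $g(\xi')f(D(\xi'))=|f(D(\xi'))|$ for all $\xi'$. Then
\[
\|Rf\|\ge\re\sum_{\xi'}g(\xi')(Rf)(\xi')\ge\frac45\sum_{\xi\text{ good}}|f(\xi)|-\sum_{\xi\text{ bad}}|f(\xi)|\ge\frac12\|f\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:short}
Let $w\ge1$, and let $b:\Z\to\Z$ be periodic with $\m(b)\le w$. Then $b$ is a sum of at most $\exp(O(w^6))$ terms $\pm1_{u+M\Z}$, in which $O(w\log^2(w+1))$ different moduli $M$ occur.
\end{proposition}

\begin{proof}
We may assume $b\ne0$, so that $\Lambda=\|\hat b\|\ge\max_n|b(n)|\ge1$. By Theorem~\ref{thm:sanders}, Lemma~\ref{lem:decode} applies with some $z=O(\Lambda^6)$. Use \eqref{eq:loss} for the primes up to $z$. By Mertens' theorem,
\[
w\ge\m(b)\ge\frac\Lambda2\prod_{p\le z}\frac{p-1}{p+1}\gg\frac{\Lambda}{\log^2(2\Lambda)}.
\]
Hence $\Lambda\ll w\log^2(w+1)$. Now insert this bound into Theorem~\ref{thm:sanders}.
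\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Corollary~\ref{cor:ineq}(2),
\[
|L_a|\le(4L_\sigma-\re L_a)+2L_\sigma=\re L_{6\sigma-a}.
\]
Lemma~\ref{lem:mass} gives $\m(a)\le6s-a(0)\le6w$, so Proposition~\ref{prop:short} applies. Each term $\pm1_{u+M\Z}$, with $1\le u\le M$, contributes one factor $(q^u;q^M)_\infty^{\mp1}$.
\end{proof}

\section{Templates and proofs of Theorems~\ref{thm:mersmann} and \ref{thm:main}(2)}\label{sec:templates}

We now let the residue classes vary while their number stays fixed. Limits of subgroups of a torus are used in a similar way in the study of integral factorial ratios; see \cite{Sou22}.

\begin{proposition}\label{prop:limit}
Fix $\epsilon_1,\ldots,\epsilon_K\in\C$. Consider a sequence of functions
\[
b=\sum_{i=1}^K\epsilon_i1_{u_i+m_i\Z}\qquad\text{with }L_b\ge0,
\]
in which $u_i$ and $m_i$ depend on the index of the sequence. Along a subsequence, $\{1,\ldots,K\}$ splits into fixed blocks with two properties. Within each block the ratios $m_i/m_j$ are constant. For each block $I$, the sum $b_I=\sum_{i\in I}\epsilon_i1_{u_i+m_i\Z}$ is a specialization of a fixed template.
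\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that each ratio $m_i/m_j$ is either constant or has unbounded height, in the sense that the product of its reduced numerator and denominator tends to infinity. Put $i$ and $j$ in the same block when the ratio is constant. Let $M_I=\lcm_{i\in I}m_i$. The quotients $M_I/m_i$ with $i\in I$ are constant, so $b_I$ is supported on boundedly many classes modulo $M_I$ and takes its values in a fixed finite set.

Fix a block $I$. We may assume that $b_I$ is supported on exactly $l$ classes $x_1,\ldots,x_l$, on which it takes fixed values. By a diagonal argument, we may also assume that each relation
\[
k_1x_1+\cdots+k_lx_l\equiv0\pmod{M_I}\qquad(k_i\in\Z)
\]
either holds eventually or fails eventually. Let $\Gamma$ be the quotient of $\Z^l$ by the relations that hold eventually. These relations form a finitely generated group, so eventually there is a homomorphism $\phi:\Gamma\to\Z/M_I\Z$ sending the $i$-th generator to $x_i$. On any fixed finite set, $\phi$ is eventually injective. In particular, the torsion subgroup of $\Gamma$ is cyclic. Let $B$ take the value $b_I(x_i)$ at the $i$-th generator and vanish elsewhere. It remains to prove that $\Psi_B\ge0$.

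Let $x$ be uniform modulo $M_I$, and put $\chi_x(\gamma)=\e(x\phi(\gamma)/M_I)$. For each $\gamma\ne0$, the mean of $\chi_x(\gamma)$ is eventually zero. So $\chi_x$ becomes equidistributed in the character group of $\Gamma$. By \eqref{eq:Li},
\[
M_IL_{b_I}(x/M_I)=\Psi_B(\chi_x).
\]

Let $I'$ be another block, and write $M_I/M_{I'}=u/v$ in lowest terms, so that $uv\to\infty$. Let $h$ be the order of $x/u$ in $\Q/\Z$. Again by \eqref{eq:Li},
\[
M_IL_{b_{I'}}(x/M_I)=O\bigl(u/(vh^2)\bigr).
\]
For $\rho>0$, the inequality $u/(vh^2)>\rho$ means that $h<E:=\sqrt{u/(v\rho)}$. If $d(u)$ denotes the number of divisors of $u$, this has probability at most
\[
\frac1u\sum_{h\mid u,\ h<E}h\le\frac{d(u)E}u=\frac{d(u)}{\sqrt{uv\rho}}\longrightarrow0.
\]
Thus $M_IL_b(x/M_I)-\Psi_B(\chi_x)$ tends to zero in probability. Since $L_b\ge0$, the open set on which $\Psi_B$ has distance greater than $\rho$ from $[0,\infty)$ has Haar measure zero. It is therefore empty, for every $\rho>0$.
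\end{proof}

By Corollary~\ref{cor:ineq}(1), the next statement contains Theorem~\ref{thm:mersmann}.

\begin{theorem}\label{thm:list}
For each $w\ge1$ there is a finite list of integer-valued templates such that every periodic $b:\Z\to\Z$ with $L_b\ge0$ and $b(0)\le w$ is a sum of at most $w$ specializations of templates in the list.
\end{theorem}

\begin{proof}
There are countably many integer-valued templates; enumerate them. If the theorem is false, then for each $\nu$ there is a function $b$ as in the statement for which the first $\nu$ templates do not suffice. We have $\m(b)=b(0)\le w$ by Lemma~\ref{lem:mass}. By Proposition~\ref{prop:short}, a subsequence has the form required in Proposition~\ref{prop:limit}, with all $\epsilon_i=\pm1$.

Along a further subsequence, $b$ is therefore a sum of specializations $b_I$ of fixed integer-valued templates. Each satisfies $L_{b_I}\ge0$, so $b_I(0)\ge1$ unless $b_I=0$. At most $w$ of them are nonzero, and we have a contradiction for large $\nu$.
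\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $o(n)=a(n)-a(-n)$, so that $L_o=2i\im L_a$. By Corollary~\ref{cor:ineq}(2) and Lemma~\ref{lem:mass},
\[
\m(o)\le4s\qquad\text{and}\qquad L_{4\sigma+io}\ge0.
\]
Fix $s$, and suppose that no $M_0$ exists. Then for each $\nu$ there is an identity for which $\nu!\lcm(d_1,\ldots,d_s)$ is not a period of $o$. By Proposition~\ref{prop:short}, $o$ is a sum of boundedly many terms $\pm1_{u+M\Z}$. After passing to a subsequence, we may apply Proposition~\ref{prop:limit} to $b=4\sigma+io$, written with these terms and the terms $4\cdot1_{d_j\Z}$.

If a block $I$ contains no term of $4\sigma$, then $b_I$ is purely imaginary. Since $L_{b_I}\ge0$, Lemma~\ref{lem:mass}(2) forces $b_I=0$. In any other block, each modulus is a fixed rational multiple of some $d_j$, and so it divides $\nu!\,d_j$ for large $\nu$. This contradicts the choice of the identities.
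\end{proof}

The symmetric part of the product side is also controlled. Corollary~\ref{cor:ineq}(2) shows that $b(n)=4\sigma(n)-a(n)-a(-n)$ satisfies $L_b\ge0$ and $b(0)\le4w$. Theorem~\ref{thm:list} now gives the following.

\begin{corollary}
In Theorem~\ref{thm:main}, the function $4\sigma(n)-a(n)-a(-n)$ is a sum of at most $4w$ specializations of templates from a finite list depending only on $w$.
\end{corollary}

\section{The triple and quintuple products and proofs of Theorems~\ref{thm:franklin} and \ref{thm:nahm}}\label{sec:half}

We need the triple and quintuple product identities in the forms
\begin{align}
\sum_{k\in\Z}(-1)^kX^kp^{\binom k2}&=(X,p/X,p;p)_\infty,\label{eq:JTP}\\
\sum_{k\in\Z}\bigl(X^{3k}p^{k(3k-1)/2}-X^{3k+1}p^{k(3k+1)/2}\bigr)&=(X,p/X,p;p)_\infty(pX^2,p/X^2;p^2)_\infty.\label{eq:QP}
\end{align}

\begin{lemma}\label{lem:classify}
Let $B$ be a template on $\Z^d\oplus\Z/N\Z$ with $d\ge1$, taking values in $\N$, and with $B(0)=1$. Then $d=1$. Moreover, the pullback of $B$ to $\Z^2$ is the indicator function of
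\[
\Z\delta\cup(\pm\alpha+\Z\delta)\qquad\text{or of}\qquad\Z\delta\cup(\pm\alpha+\Z\delta)\cup(\pm2\alpha+\delta+2\Z\delta),
\]
for some $\delta=(0,n_0)$ and $\alpha=(g,n_1)$ with $n_0,g\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Jacobi form of weight $1/2$.} The number
\[
\sum_\gamma B(\gamma)\chi(\gamma)=\sum_k\mu(k)k^{-2}\Psi_B(\chi^k)
\]
is real for every $\chi$, so $B$ is even. Let $\beta(x)=\{x\}^2-\{x\}+\frac16$, where $\{x\}$ is the fractional part. Since $\re\Li_2(\e(x))=\pi^2\beta(x)$, the template condition says that
\begin{equation}\label{eq:order}
\sum_{(\bj,t)}B(\bj,t)\,\beta(\bj\cdot\x+ut/N)\ge0\qquad(\x\in\R^d,\ u\in\Z).
\end{equation}

Put $q=\e(\tau)$ and $y^{\bj}=\e(\bj\cdot\mathbf z)$. For $\gamma=(\bj,t)\ne0$ with $0\le t<N$, let
\[
g_\gamma=q^{\beta(t/N)/2}\,y^{(t/N-1/2)\bj}\,\bigl(y^{\bj}q^{t/N},\,y^{-\bj}q^{1-t/N};q\bigr)_\infty .
\]
This is a Jacobi theta function with first characteristic $t/N$, divided by Dedekind's function $\eta(\tau)$. Define
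\[
\Theta(\tau,\mathbf z)=\eta(\tau)\prod_{\pm\gamma\ne0}g_\gamma^{B(\gamma)},
\]
with one factor for each pair $\pm\gamma$. If $\gamma$ is the element $(0,N/2)$ of order two, we use the square root $\eta(\tau/2)/\eta(\tau)$ in place of $g_\gamma$. As $B\ge0$, the function $\Theta$ is holomorphic. It transforms as a Jacobi form of weight $1/2$ for a congruence subgroup, with a multiplier of finite order. Its index $\mathcal Q(\mathbf z)=\frac14\sum B(\bj,t)(\bj\cdot\mathbf z)^2$ is positive definite, because the support of $B$ generates the group.

To check holomorphy at the cusps, we use the order function of \cite{GSZ}. The order at $\x$ of a form of index $\mathcal Q$ is the minimum of $n+\mathbf l\cdot\x+\mathcal Q(\x)$ over its terms $q^ny^{\mathbf l}$. It is additive on products, and the form is holomorphic at infinity exactly when it is nonnegative for all $\x$. The order of $\eta$ is $\frac14\beta(0)$, and that of $g_\gamma$ is $\frac12\beta(\bj\cdot\x+t/N)$. A matrix in $SL_2(\Z)$ with upper left entry $u$ changes the first characteristic to $ut/N$. So the order of the transform of $\Theta$ is one quarter of the sum in \eqref{eq:order}. Hence $\Theta$ is holomorphic at every cusp.

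In the theta decomposition of a holomorphic Jacobi form of weight $k$ in $d$ variables, the coefficients are holomorphic modular forms of weight $k-d/2$; see \cite[\S5]{EZ85} and \cite{GSZ}. Here the weight is $(1-d)/2$. It follows that $d=1$ and that the coefficients are constants. Thus
\begin{equation}\label{eq:theta}
\Theta=\sum_{i\in\Z}c_i\,y^{j_i}q^{\kappa j_i^2},\qquad\kappa>0,\quad c_i\ne0,
\end{equation}
where $\cdots<j_{-1}<j_0<j_1<\cdots$ is a periodic subset of a coset of $\Z$.

\emph{Step 2: the gaps.} Put $g_i=j_{i+1}-j_i$ and $\mu_i=(j_i+j_{i+1})/2$. Substitute $y=vq^{-2\kappa\mu_i}$. By \eqref{eq:theta}, the coefficient of the lowest power of $q$ is the binomial $c_iv^{j_i}+c_{i+1}v^{j_{i+1}}$. By the product formula, it is also a monomial times the product of those factors $1-v^k$ that have become free of $q$.

A binomial has at most a simple zero at $v=1$. So there is exactly one such factor, and it has $k=\pm g_i$. Consequently $c_{i+1}=-c_i$, and $\Theta$ vanishes identically in $q$ whenever $v^{g_i}=1$. That is,
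\[
\sum_{k\in\Z}(-1)^kv^{j_k-j_i}q^{\kappa(j_k-\mu_i)^2}=0\qquad(v^{g_i}=1).
\]
A term of this sum can cancel only with a term at the same distance from $\mu_i$ on the other side. So the set $\{j_k\}$ is symmetric about $\mu_i$, which gives $g_{i-1}=g_{i+1}$. The terms $k=i-1$ and $k=i+2$ must cancel, so $v^{g_i+2g_{i+1}}=1$ for all $v$ with $v^{g_i}=1$. Hence $g_i\mid2g_{i+1}$ for every $i$. Therefore the gaps are either all equal to some $g$, or alternately equal to $g$ and $2g$.

\emph{Step 3: the product.} Number the terms so that $g_0=g$, and put $X=y^gq^{2\kappa g\mu_0}$. Up to a monomial, \eqref{eq:theta} is the series \eqref{eq:JTP} with $p=q^{2\kappa g^2}$ in the first case. In the second case it is the series \eqref{eq:QP} with $p=q^{6\kappa g^2}$. The exponents in a product expansion are unique, once $1-Y$ and $1-Y^{-1}$ are identified up to a monomial. Comparing with the definition of $\Theta$ gives the lemma, with $X=y^gq^{n_1/N}$ and $p=q^{n_0/N}$.
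\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:franklin} and \ref{thm:nahm}]
Put the empty set in $\mathcal X$, and assume that $T\ne\emptyset$. Let $b$ be the periodic extension of $1_T$ to $\Z$. In both theorems $L_b\ge0$, by Corollary~\ref{cor:ineq}. Lemma~\ref{lem:mass} gives $b(0)=1$. By Theorem~\ref{thm:list} with $w=1$, the function $b$ is a specialization, under some $\phi:\Z^d\oplus\Z/N\Z\to\Z/M\Z$, of a template $B$ from a fixed finite list. The injectivity of $\phi$ shows that $B$ takes only the values $0$ and $1$, and that $B(0)=1$. It also shows that $\phi(0,t)=utM/N$ for some $u$ coprime to $N$.

If $d=0$, then $T$ is a dilate of a union of residue classes modulo $N$. Only finitely many $N$ occur, and we put all such unions in $\mathcal X$.

If $d\ge1$, we apply Lemma~\ref{lem:classify}. Put $M'=n_0M/N$ and $r=\phi(\alpha)$. The pullback of $B$ has period $(0,N)$, so $n_0\mid N$. The images of $\Z\delta$ and $\pm\alpha+\Z\delta$ are therefore the classes $0$ and $\pm r$ modulo $M'$. In the second case of the lemma we have $2n_0\mid N$, so $u$ is odd, and the remaining images are the classes $M'\pm2r$ modulo $2M'$. All these classes are disjoint because $b\le1$. Hence $T$ is of triple type or of quintuple type.
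\end{proof}

\begin{example}\label{ex:sporadic}
Start from the Jackson-Slater identity (see \cite{Sil18})
\[
\sum_{n\ge0}\frac{q^{2n^2}}{(q;q)_{2n}}=\frac1{(q^2,q^3,q^4,q^5,q^{11},q^{12},q^{13},q^{14};q^{16})_\infty}.
\]
When $q$ is replaced by $q^2$, the left side becomes $\frac12\bigl((q;q^2)_\infty+(-q;q^2)_\infty\bigr)$. Multiplying by $(q;q)_\infty$ gives
\[
\prod_{n\not\equiv\pm4,\pm6,\pm8,\pm10\ (\mathrm{mod}\ 32)}(1-q^n)=\frac12\sum_{n\in\Z}(-1)^n\bigl(q^{n^2}+q^{2n^2}\bigr).
\]
The set of parts contains $1,2,3$ and omits $4$ and $8$. No set of triple or quintuple type has these properties, so this set belongs to $\mathcal X$.
\end{example}

\section{Conclusion and future works}

We have shown that the product side of a Rogers-Ramanujan type identity is constrained by the shape of the summand alone. Its number of factors is bounded, its symmetric part comes from finitely many templates, and its asymmetric part has a controlled period. For Nahm sums generating ordinary partitions with symmetric congruence conditions, the only infinite families, apart from dilation, are the triple and quintuple products.

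Three questions remain. First, our compactness argument does not determine $\mathcal X$ or $M_0$. An explicit $\mathcal X$ would complete the list of periodic pentagonal number theorems, and each of its members would call for a Franklin-type involution. Second, our conditions are only necessary, and we do not know which of the permitted products have a sum side of a given rank. Finally, we have assumed throughout that the exponents of the product are eventually periodic. We do not know whether a Nahm sum can generate the partitions into parts from a set that is not eventually periodic.

\begin{thebibliography}{99}

\bibitem{And76} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{AU23} G. E. Andrews and A. K. Uncu, Sequences in overpartitions, Ramanujan J. 61 (2023), 715--729.

\bibitem{Bha17} S. Bhattacharya, Finiteness of simple holomorphic eta quotients of a given weight, Adv. Math. 308 (2017), 879--895.

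\bibitem{EZ85} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem{FL24} S. Fu and H. Li, Sequences of odd length in strict partitions I: the combinatorics of double sum Rogers-Ramanujan type identities, arXiv:2410.09777.

\bibitem{GZ21} S. Garoufalidis and D. Zagier, Asymptotics of Nahm sums at roots of unity, Ramanujan J. 55 (2021), 219--238.

\bibitem{GS08} B. Green and T. Sanders, A quantitative version of the idempotent theorem in harmonic analysis, Ann. of Math. 168 (2008), 1025--1054.

\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, Theta blocks, arXiv:1907.00188.

\bibitem{HB26} C. Hakimoglu-Brown, A complete classification of modular Nahm sums of rank two, arXiv:2611.12868.

\bibitem{Kir89} E. Kiritsis, Proof of the completeness of the classification of rational conformal theories with $c=1$, Phys. Lett. B 217 (1989), 427--430.

\bibitem{LO13} R. J. Lemke Oliver, Eta-quotients and theta functions, Adv. Math. 241 (2013), 1--17.

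\bibitem{Mer91} G. Mersmann, \emph{Holomorphe $\eta$-Produkte und nichtverschwindende ganze Modulformen f\"ur $\Gamma_0(N)$}, Diplomarbeit, Bonn, 1991.

\bibitem{RW15} J. Rouse and J. J. Webb, On spaces of modular forms spanned by eta-quotients, Adv. Math. 272 (2015), 200--224.

\bibitem{San20} T. Sanders, Bounds in Cohen's idempotent theorem, J. Fourier Anal. Appl. 26 (2020), Paper No. 25.

\bibitem{Sil18} A. V. Sills, \emph{An Invitation to the Rogers-Ramanujan Identities}, CRC Press, 2018.

\bibitem{Sou22} K. Soundararajan, Integral factorial ratios, Duke Math. J. 171 (2022), 633--672.

\bibitem{WP94} S. O. Warnaar and P. A. Pearce, Exceptional structure of the dilute $A_3$ model: $E_8$ and $E_7$ Rogers-Ramanujan identities, J. Phys. A 27 (1994), L891--L897.

\bibitem{Xia26} E. X. W. Xia, The modulo 9 Kanade-Russell identities and their Nahm-sum duals, arXiv:2609.08816.

\bibitem{Zag07} D. Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

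\bibitem{Sym26} A complete modularity classification for rank-two symmetrizable Nahm sums with unequal steps, preprint, arXiv:2612.06545.

\end{thebibliography}

\end{document}
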